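# The Postnikov invariants of the Morita 3-category of abelian C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faurot and Ferrer computed the homotopy groups of the Morita 3-category of abelian C\*-algebras at $C(T)$, together with the action of $\pi_1$. We determine the whole homotopy 3-type for every compact Hausdorff space $T$. The first Postnikov invariant can have any finite order. For finite polyhedra and compact manifolds, the second has infinite order exactly when $b_2(T)>0$. For a closed connected surface, the 3-type splits exactly when the Euler characteristic is odd. We also construct spaces with the same Faurot–Ferrer invariants and different 3-types.

## 1. Introduction

Let $T$ be a nonempty compact Hausdorff space. Cohomology of $T$ means sheaf (equivalently Čech) cohomology. Put
$$G=\operatorname{Homeo}(T),\qquad \mathrm{Br}=H^3(T;\mathbb Z)_{\rm tor},\qquad \mathrm{Pic}=H^2(T;\mathbb Z),\qquad U=C(T)^\times .$$
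These groups are discrete, and $g\in G$ acts by $(g^{-1})^*$. The *core* of $\mathsf{AbC^*Alg}$ consists of its objects and its invertible morphisms at all levels. Let $X_T$ be the component of $C(T)$ in the classifying space of the core.

### Previous results

Faurot and Ferrer [FF, Theorems A and B] proved that the components of the core correspond to homeomorphism classes of spaces, and that
$$\pi_1X_T=\mathrm{Br}\rtimes G,\qquad \pi_2X_T=\{\text{line bundles on }T\}/\cong,\qquad \pi_3X_T=U,$$
with $\pi_1$ acting through $G$. They point out that a 3-type involves more data. The missing data are the Postnikov invariants
$$k_1\in H^3(\pi_1;\pi_2),\qquad k_2\in H^4(\tau_{\le2}X_T;\pi_3).$$
Their orders are homotopy invariants. Call $X_T$ *split* if both vanish. This means that $X_T$ is the Borel construction of $\pi_1$ acting on $K(\pi_2,2)\times K(\pi_3,3)$.

With homeomorphisms left out, the Brauer 3-type is well understood. It goes back to Duskin [Du], and its analysis by descent follows Giraud [Gi], Toën [To] and Antieau–Gepner [AG]. I use that method in §3. For a given group action, equivariant Brauer groups and related obstructions were studied by Kumjian [Ku], Crocker–Kumjian–Raeburn–Williams [CKRW] and Jones [J].

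I know of no work that determines $k_1$ and $k_2$ or decides when they vanish, although I could not search the literature that appeared after [FF].

### New results

Let $\mathcal O$ be the sheaf of continuous complex functions on $T$. For a $G$-equivariant sheaf $\mathcal F$, let $I(\mathcal F)$ be the complex of global sections of its Godement resolution. This is an exact functor to complexes of $\mathbb ZG$-modules.

Put $I=I(\mathcal O^\times)$, written additively. Then $H^0(I)=U$, and the exponential sequence gives $H^q(I)=H^{q+1}(T;\mathbb Z)$ for $q\ge1$. Let $Z^2_{\rm tor}\subset I^2$ be the group of cocycles with torsion class. Define chain complexes
$$R=[\,I^0\to I^1\to Z^2_{\rm tor}\,],\qquad \bar R=[\,I^1/dI^0\to Z^2_{\rm tor}\,]$$
in degrees $3,2,1$ and $2,1$ respectively. Writing $M[n]$ for a module $M$ in homological degree $n$, we have truncation triangles
$$\mathrm{Pic}[2]\to\bar R\to \mathrm{Br}[1]\xrightarrow{e_1}\mathrm{Pic}[3],\qquad U[3]\to R\to\bar R\xrightarrow{e_2}U[4].\tag{1}$$
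Let $K$ be the Dold–Kan functor, and write $Z_{hG}=(Z\times EG)/G$. A derived morphism $e\colon F\to M[n]$ determines a class $\lambda(e)\in H^n(K(F)_{hG};M)$, as recalled in §2.

**Theorem 1 (the 3-type).** *For every $T$ there is an equivalence over $BG$*
$$X_T\simeq K(R)_{hG}.$$
*The Postnikov invariants are $k_1=\lambda(e_1)$ and $k_2=\lambda(e_2)$. The covering of $X_T$ with fundamental group $\mathrm{Br}$ is equivalent to $K(\mathrm{Br},1)\times K(\mathrm{Pic},2)\times K(U,3)$.*

Taking homotopy groups recovers the groups and actions of [FF]. The last sentence of the theorem shows that any failure of splitting is caused by homeomorphisms. Such failure is common.

**Theorem 2 (the first invariant).**

1. *If $\mathrm{Pic}$ is torsion-free, then $k_1$ and $e_1$ have the same order, and $e_1$ is, up to sign, the Yoneda class of*
$$0\to \mathrm{Pic}\to H^2(T;\mathbb Q)\to H^2(T;\mathbb Q/\mathbb Z)\to \mathrm{Br}\to0 .$$
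2. *Suppose $T$ has the homotopy type of a finite complex and $H_1(T)$ is torsion-free. The order of $k_1$ is the least $m\ge1$ for which multiplication by $m$ on $H_2(T)_{\rm tor}$ extends to a $G$-homomorphism $H_2(T)\to H_2(T)_{\rm tor}$.*
3. *Every positive integer is the order of $k_1$ for some closed simply connected 6-manifold.*

**Theorem 3 (the second invariant).**

1. *Let $T$ be a finite polyhedron or a compact topological manifold, possibly with boundary. Then $k_2$ has infinite order if and only if $b_2(T)>0$.*
2. *For a closed connected surface, $k_1=0$ and*
$$\operatorname{ord}(k_2)=\begin{cases}\infty&T\text{ orientable},\\ 2&T\text{ nonorientable and }\chi(T)\text{ even},\\ 1&\chi(T)\text{ odd}.\end{cases}$$

**Theorem 4 (the invariants of [FF] are incomplete).**

1. *For each $n\ge1$ there are compact metric spaces $T_d$, indexed by the divisors $d$ of $n$, such that the $X_{T_d}$ have isomorphic homotopy groups and $\pi_1$-actions, while $k_1(X_{T_d})$ has order $d$.*
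2. *There are compact metric spaces $T,T'$ such that $X_T$ and $X_{T'}$ have equivalent 2-types and isomorphic homotopy groups and $\pi_1$-actions, while only $X_T$ is split.*

## 2. Quoted results and notation

Write $[F,F']_G$ for morphisms in the derived category of $\mathbb ZG$. Cochain complexes are regarded as chain complexes by negating degrees. A *$\Gamma$-linearization* of a line bundle is a lift of an action of the discrete group $\Gamma$ to an action by continuous, fibrewise linear maps.

We use the following results.

**(A) Nerves** [CH]. The classifying space of a tricategory is modelled by its geometric nerve $N$. This nerve is functorial for strict functors and preserves products. Triequivalent tricategories have equivalent nerves. If $\mathcal M$ is a monoidal bigroupoid with invertible objects and $\Sigma\mathcal M$ is the associated one-object tricategory, then $\Omega N\Sigma\mathcal M\simeq N\mathcal M$ naturally.

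**(B) Invertible morphisms** [FF, 2.3, 2.10, 2.11]. If ${}_\phi A_\psi$ is an invertible 1-endomorphism of $C(T)$, then $\phi$ and $\psi$ are isomorphisms onto $Z(A)$, and $A$ is a unital continuous-trace algebra with spectrum $T$. By [Fe, Theorem 3.2], $A$ is therefore the section algebra of a locally trivial bundle of matrix C\*-algebras of locally constant size. Invertible 2-morphisms are imprimitivity bimodules.

**(C) Dixmier–Douady classes** [Gi, V.4], [Gr2, §1]. The Dixmier–Douady class of a bundle of matrix algebras is, up to sign, the class of its gerbe of Morita trivializations. For fibre $M_n(\mathbb C)$ it is killed by $n$. By Serre's theorem, every torsion class on a finite complex occurs.

It follows that the classes occurring on $T$ are exactly those in $\mathrm{Br}$. Indeed, the fibre size is bounded by compactness, and every torsion Čech class is pulled back from a torsion class on the nerve of a finite cover.

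**(D) Sheaves of spaces** [Lu, §6.2.2, 7.2.2.12]. Sheafification preserves finite homotopy limits. For $n\ge2$, the functor $\pi_n$ is an equivalence from pointed, $n$-truncated, $(n-1)$-connected sheaves of spaces to abelian sheaves.

**(E) Equivariant cohomology** [Gr1, Chapter V]. For a group $\Gamma$ acting on $T$, we have $H^q_\Gamma(T;\mathcal F)=[\mathbb Z,I(\mathcal F)[q]]_\Gamma$. The group $H^1_\Gamma(T;\mathcal O^\times)$ classifies $\Gamma$-linearized line bundles.

We now define $\lambda$. Let $Z$ be a pointed simplicial $G$-set with reduced normalized chains $\tilde C_*Z$. The relative chains of $(Z\times EG,\,*\times EG)$ form a free resolution of $\tilde C_*Z$, so
$$[\tilde C_*Z,M[n]]_G=H^n(Z_{hG},BG;M).$$
This is a direct summand of $H^n(Z_{hG};M)$, because $BG$ is a retract of $Z_{hG}$.

For a complex $F$ in nonnegative degrees, evaluating formal sums gives a natural chain map $\varepsilon\colon\tilde C_*K(F)\to F$. Put
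$$\lambda(e)=e\circ\varepsilon\qquad(e\in[F,M[n]]_G).$$
The map $\lambda$ is additive, and $\lambda(\mathrm{id}_{M[n]})$ is the fundamental class. By naturality, $\lambda(e)$ is represented by the map $K(F)_{hG}\to K(M,n)_{hG}$ induced by $e$.

## 3. Proof of Theorem 1

### Step 1: $X_T$ is a Borel construction

For a space $V$, let $\mathrm{Az}(V)$ be the following monoidal bigroupoid.

- Objects are locally trivial bundles of nonzero full complex matrix algebras.
- 1-cells are bimodule bundles that are fibrewise Morita equivalences.
- 2-cells are isomorphisms of bimodule bundles.

Every object is invertible, since $\mathcal A\otimes\mathcal A^{\rm op}\cong\operatorname{End}(\mathcal A)$.

Regard a bundle as a family of fibres with a topology on their disjoint union, and perform all operations fibrewise. Pullback is then strictly functorial and strictly preserves all the structure. Hence
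$$\mathcal N(V)=N\Sigma\mathrm{Az}(V)$$
is a presheaf of pointed simplicial sets, and $G$ acts on $\mathcal N(T)$. Write $g\mathcal A=(g^{-1})^*\mathcal A$.

Let $\mathcal EG$ be the groupoid with object set $G$ and exactly one arrow between any two objects. Put
$$\mathcal Q=(\Sigma\mathrm{Az}(T)\times\mathcal EG)/G .$$
This tricategory has one object. Its 1-cells are pairs $(\mathcal A,g)$, with composition
$$(\mathcal A,g)(\mathcal B,h)=(\mathcal A\otimes g\mathcal B,\,gh).$$
A simplex of $N\mathcal Q$ lifts uniquely to the product once its first vertex is lifted. Thus $N\mathcal Q=\mathcal N(T)_{hG}$.

Define $\mathcal Q^*$ in the same way, using bundles of C\*-algebras and of imprimitivity bimodules, and still allowing all bimodule isomorphisms. The forgetful functor $\mathcal Q^*\to\mathcal Q$ is a triequivalence, for two reasons. First, the structure group $PGL_n$ reduces to $PU_n$ over $T$. Second, an invertible bimodule bundle between C\*-algebra bundles is locally the standard bimodule $M_{m\times n}(\mathbb C)$, and compatible local right inner products can be patched by a partition of unity.

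Send $(\mathcal A,g)$ to the section algebra $\operatorname{Sec}(\mathcal A)$ with structure maps $f\mapsto f1$ and $f\mapsto(f\circ g^{-1})1$. By Serre–Swan, the formula
$$a\otimes b\longmapsto\big(t\mapsto a(t)\otimes b(g^{-1}t)\big)\tag{2}$$
identifies the algebraic balanced tensor product of two such algebras with $\operatorname{Sec}(\mathcal A\otimes g\mathcal B)$. This is already a C\*-algebra, so it is also the maximal balanced tensor product. The same formula applies to bimodules, and sections likewise preserve composition of bimodules.

On both sides, the constraint cells come from the canonical maps that rebracket, interchange and cancel units in elementary tensors. The maps (2) commute with these, as one sees by evaluating at $t$. We obtain a trihomomorphism from $\mathcal Q^*$ to the core.

This is a triequivalence onto the component of $C(T)$:

- By (B), it reaches every invertible 1-endomorphism up to isomorphism.
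- An equivalence between the images of $(\mathcal A,g)$ and $(\mathcal B,h)$ forces $g=h$, since $f\circ g^{-1}$ and $f\circ h^{-1}$ act identically on a faithful module.
- If $g=h$, such an equivalence is an imprimitivity bimodule between unital algebras. It is finitely generated projective over $\operatorname{Sec}(\mathcal B)$, hence over $C(T)$, and so comes from a bundle.
- Bimodule maps between these modules are bundle maps and are automatically adjointable.

Therefore
$$X_T\simeq\mathcal N(T)_{hG}.\tag{3}$$

### Step 2: equivariant sheafification

Let $\mathcal S$ be the site whose objects are the open subsets of $T$ and whose arrows $V\to W$ are the $g\in G$ with $gV\subset W$. Covers are jointly surjective families. Sheaves on $\mathcal S$ are $G$-equivariant sheaves on $T$. Moreover $\operatorname{Aut}_{\mathcal S}(T)=G$, and $\mathcal S_{/W}$ is equivalent to the usual site of $W$.

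The space $\mathcal N(V)$ is a connected 3-type. Its homotopy groups are the Morita classes of algebra bundles, the classes of line bundles, and $\mathcal O^\times(V)$. Elements of the first two groups are locally trivial. So the sheafification $a\mathcal N$ on $\mathcal S$ is pointed, 3-truncated and 2-connected, with $\pi_3=\mathcal O^\times$.

Let $\mathcal I$ be the Godement resolution of $\mathcal O^\times$, and set
$$\mathcal K(V)=K\big(\tau_{\ge0}(\mathcal I(V)[3])\big).$$
A bounded-below cochain complex of flasque sheaves satisfies descent, and $K\tau_{\ge0}$ preserves homotopy limits. Hence $\mathcal K$ is a sheaf of spaces. Since $\pi_j\mathcal K(V)=H^{3-j}(V;\mathcal O^\times)$, its only nontrivial homotopy sheaf is $\pi_3=\mathcal O^\times$.

By (D), $a\mathcal N\simeq\mathcal K$ as pointed sheaves on $\mathcal S$. Evaluating at $T$ gives a pointed, homotopy-coherently $G$-equivariant map
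$$\theta\colon\mathcal N(T)\to\mathcal K(T).$$

### Step 3: the effect of $\theta$ on homotopy groups

By (A) and (D), $\Omega\theta$ is the value at $T$ of the sheafification map of $N\mathrm{Az}$. For $\mathcal A,\mathcal B\in\mathrm{Az}(T)$, the sheaf of paths between their images is therefore the sheafification of
$$V\longmapsto\operatorname{Hom}_{\mathrm{Az}(V)}(\mathcal A|_V,\mathcal B|_V).$$
This presheaf of groupoids is already a stack, because bimodule bundles and their isomorphisms glue. So $\Omega\theta$ is an equivalence on all path spaces. Thus $\theta$ is bijective on $\pi_2$ and $\pi_3$, and injective on $\pi_1$.

A section of $\Omega\mathcal K=K(\mathcal O^\times,2)$ classifies its gerbe of paths to the base point. For the image of $\mathcal A$, we have just identified this gerbe with that of the Morita trivializations of $\mathcal A$. By (C), the image of $\pi_1\theta$ is $\mathrm{Br}$.

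Thus $\theta$ exhibits $\mathcal N(T)$ as the pointed covering of the base component of $\mathcal K(T)$ corresponding to $\mathrm{Br}$. The inclusion $K(R)\to\mathcal K(T)$ has the same description. Pointed lifts to a covering are unique up to a contractible choice, so $\mathcal N(T)\simeq K(R)$ coherently $G$-equivariantly. With (3), this gives $X_T\simeq K(R)_{hG}$.

### Step 4: the Postnikov tower

The tower is
$$K(R)_{hG}\to K(\bar R)_{hG}\to K(\mathrm{Br},1)_{hG}.$$
The functor $K$ turns the triangles (1) into equivariant fibre sequences. Taking homotopy orbits exhibits the two maps in the tower as the homotopy pullbacks of the zero sections along $K(e_2)_{hG}$ and $K(e_1)_{hG}$. Hence $k_i=\lambda(e_i)$.

The covering with fundamental group $\mathrm{Br}$ is $K(R)$. Every complex of abelian groups is quasi-isomorphic to its homology, so $K(R)$ is the stated product. ∎

The model also classifies higher group actions on $C(T)$, a case of the higher symmetries proposed in [FF].

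**Corollary 5.** *Let $\Gamma$ act on $T$. The lifts of $B\Gamma\to BG$ to $X_T$, up to homotopy over $BG$, are classified by $[\mathbb Z,R]_\Gamma$. If $\Gamma$ is finite and $H^3(T;\mathbb Z)$ is torsion, this group is*
$$\ker\big(H^4_\Gamma(T;\mathbb Z)\to H^4(T;\mathbb Z)\big).$$

*Proof.* The set of lifts is $\pi_0\operatorname{Map}_\Gamma(E\Gamma,K(R))=[\mathbb Z,R]_\Gamma$. If $H^3(T;\mathbb Z)$ is torsion, then $R=\tau_{\ge1}(I[3])$. The truncation triangle and (E) identify $[\mathbb Z,R]_\Gamma$ with the kernel of $H^3_\Gamma(T;\mathcal O^\times)\to H^3(T;\mathcal O^\times)$. For finite $\Gamma$ and $q>0$ we have $H^q_\Gamma(T;\mathcal O)=H^q(\Gamma;C(T))=0$. Now apply the exponential sequence. ∎

## 4. Proof of Theorem 2

**Part 1.** Let $F$ be the homotopy fibre of $\varepsilon\colon\tilde C_*K(\mathrm{Br},1)\to\mathrm{Br}[1]$. Its homology vanishes below degree 2, and $H_2F=\Lambda^2\mathrm{Br}$ is torsion. The kernel of $\lambda$ on $[\mathrm{Br}[1],\mathrm{Pic}[3]]_G$ is a quotient of
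$$[F[1],\mathrm{Pic}[3]]_G=\operatorname{Hom}_G(\Lambda^2\mathrm{Br},\mathrm{Pic})=0 .$$
So $k_1$ and $e_1$ have the same order.

For a cochain complex $J$, put $\Phi(J)=[J^1/dJ^0\to Z^2_{\rm tor}(J)]$. Thus $\Phi(I)=\bar R$. A map that is bijective on $H^1$ and on the torsion of $H^2$ induces a quasi-isomorphism under $\Phi$. This applies to
$$I\longrightarrow I(\mathbb Z)[1]\simeq J:=\operatorname{Cone}\big(I(\mathbb Q)\to I(\mathbb Q/\mathbb Z)\big),$$
where the first map is the connecting morphism of the exponential sequence.

Let $J'$ be the cone of $\tau^{\le2}I(\mathbb Q)\to\tau^{\le2}I(\mathbb Q/\mathbb Z)$. Let $J''$ be the complex $H^2(T;\mathbb Q)\to H^2(T;\mathbb Q/\mathbb Z)$ in cohomological degrees 1 and 2. There are natural maps $J\leftarrow J'\to J''$.

Compactness gives $H^*(T;\mathbb Q)=H^*(T;\mathbb Z)\otimes\mathbb Q$. The long exact sequences then show:

- $J'\to J$ is bijective on $H^1$ and identifies $H^2J'$ with $\mathrm{Br}$;
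- $J'\to J''$ is bijective on $H^2$, and on $H^1$ it is the quotient map $\mathrm{Pic}\to\mathrm{Pic}/\mathrm{Pic}_{\rm tor}$.

Since $\mathrm{Pic}$ is torsion-free, $\bar R\simeq\Phi(J'')$. This is the asserted description of $e_1$.

**Part 2.** Write $H=H_2(T)$, $H_t=H_{\rm tor}$, $H_f=H/H_t$ and $M^\vee=\operatorname{Hom}(M,\mathbb Q/\mathbb Z)$. By universal coefficients, $\mathrm{Pic}=\operatorname{Hom}(H_f,\mathbb Z)$ is torsion-free and $\mathrm{Br}=H_t^\vee$ is finite. The sequence in Part 1 is the splice of
$$0\to\mathrm{Pic}\to\mathrm{Pic}\otimes\mathbb Q\to H_f^\vee\to0
\quad\text{and}\quad
\eta\colon\ 0\to H_f^\vee\to H^\vee\to H_t^\vee\to0 .$$
The groups $\operatorname{Ext}^*_{\mathbb ZG}(\mathrm{Br},\mathrm{Pic}\otimes\mathbb Q)$ are rational vector spaces killed by $|\mathrm{Br}|$, so they vanish. Hence $e_1$ and $\eta$ have the same order.

Now $m\eta=0$ exactly when multiplication by $m$ on $H_t^\vee$ lifts to a $G$-homomorphism $H_t^\vee\to H^\vee$. Since $H_t$ is finite, $\operatorname{Hom}_G(H_t^\vee,H^\vee)=\operatorname{Hom}_G(H,H_t)$. Under this identification, the lifts are the extensions in the statement.

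**Part 3.** Let $\Gamma=\mathbb Z/n=\langle t\rangle$. For $d\mid n$, define a $\Gamma$-module
$$N_d=\mathbb Z\oplus\mathbb Z/n,\qquad t(a,b)=(a,\ b+(n/d)a).$$
Take a 3-dimensional lens space with fundamental group $\Gamma$. Wedge on 2-spheres and attach 3-cells according to a finite presentation of $N_d$. The result has $\pi_1=\Gamma$ and $\pi_2=N_d$.

Replace it by a homotopy equivalent finite simplicial 3-complex, embed this in $\mathbb R^7$, and let $W$ be a regular neighbourhood. By general position, $(W,\partial W)$ is 3-connected. So the universal cover $M_d$ of $\partial W$ is a closed simply connected 6-manifold with a free $\Gamma$-action, and $H_2(M_d)=N_d$.

A homomorphism $r\colon N_d\to\mathbb Z/n$ with $r(0,b)=mb$ is $\Gamma$-equivariant exactly when $mn/d\equiv0\pmod n$. Therefore
$$\text{multiplication by $m$ on $(N_d)_{\rm tor}$ extends $\Gamma$-equivariantly}\iff d\mid m.\tag{4}$$
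Take $T=M_n$. By (4), every $m$ satisfying the condition of Part 2 is divisible by $n$. The value $m=n$ is achieved by the zero map. So $k_1$ has order $n$. ∎

## 5. Proof of Theorem 3

We first relate $k_2$ to linearizations. We then show that a line bundle linearized under enough homeomorphisms must be flat.

**Lemma 6.**

1. *Let $\Gamma\le G$ fix the class of a line bundle $L$. If $mk_2=0$, then $L^{\otimes m}$ has a $\Gamma$-linearization.*
2. *If $p\,\mathrm{Pic}=0$ and $b\,\mathrm{Br}=0$, then $pb\,k_2=0$.*
3. *If $\mathrm{Br}=0$ and some element of $[\mathrm{Pic}[2],I[3]]_G$ induces the identity on $H_2$, then $X_T$ is split.*

*Proof.* (1) The class of $L$ is a $\Gamma$-fixed 2-cycle $x$ of $\bar R$. It defines a pointed $\Gamma$-map $f\colon S^2\to K(\bar R)$, with trivial action on $S^2$, such that $\varepsilon f_*=x\colon\mathbb Z[2]\to\bar R$.

If $mk_2=0$, then $me_2\varepsilon=0$. Restricting to $\Gamma$ and composing with $f_*$ gives $e_2\circ(mx)=0$. By the second triangle in (1), $mx$ lifts to $[\mathbb Z[2],R]_\Gamma$. Its image in $[\mathbb Z[2],I[3]]_\Gamma=H^1_\Gamma(T;\mathcal O^\times)$ is a linearized bundle with underlying class $mx$.

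(2) The group $[\bar R,U[4]]_G$ lies in an exact sequence between $[\mathrm{Br}[1],U[4]]_G$ and $[\mathrm{Pic}[2],U[4]]_G$. These are killed by $b$ and $p$ respectively.

(3) The morphism factors through $\tau_{\ge2}(I[3])\simeq R$. This gives a section of $R\to\bar R\simeq\mathrm{Pic}[2]$, so $e_2=0$. Also $e_1=0$, since $\mathrm{Br}=0$. ∎

The next lemma assumes no continuity in the group variable. Step (a) of its proof is the classical infinite repetition trick, as in [Ma]. Related rigidity theorems for actions of homeomorphism groups are due to Chen and Mann [CM], but we do not use them. Fix a complete translation-invariant metric $\rho$ on the group $\mathbb C^\times\cong\mathbb R\times S^1$.

**Lemma 7.** *Let $n\ge1$, and let $H$ be the group of compactly supported homeomorphisms of $\mathbb R^n$. Every $H$-linearized line bundle on $\mathbb R^n$ has a continuous, nowhere zero, invariant section, unique up to a scalar.*

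*Proof.* Uniqueness follows from transitivity. For existence, trivialize the bundle. The action is then given by numbers $c(g,x)\in\mathbb C^\times$, continuous in $x$, with
$$c(gh,x)=c(g,hx)\,c(h,x).$$
So $c(-,x)$ is a character of the stabilizer $H_x$, and $c(hgh^{-1},hx)=c(g,x)$ for $g\in H_x$.

*(a) The number $c(g,x)$ depends only on the germ of $g$ at $x$.* It suffices to show that $c(g,x)=1$ when $g$ is the identity near $x$. Take $x=0$. Then $g$ is supported in an annulus $0<a<|y|<b$.

Choose $t\in H$ with $t(y)=(a/b)y$ for $|y|\le b$. The maps $t^kgt^{-k}$, for $k\ge0$, have disjoint supports shrinking to $0$. Their product $f$ lies in $H_0$ and satisfies $f=g\cdot tft^{-1}$. Thus $g$ is a commutator in $H_0$, and $c(g,0)=1$.

For the next two steps, fix open balls $V_k$ with disjoint closures converging to a point $z$. If $f_k$ is compactly supported in $V_k$, then
$$f=\prod_{k\text{ even}}f_k\tag{5}$$
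belongs to $H$.

*(b) If $gx=x$, then $c(g,x)=1$.* Choose $h_k\in H$ carrying $\operatorname{supp}(g)\cup\{x\}$ into $V_k$. Apply (5) with $f_k=h_kgh_k^{-1}$. By (a), $c(f,h_kx)$ equals $c(g,x)$ for even $k$ and $1$ for odd $k$. This sequence converges to $c(f,z)$, so $c(g,x)=1$.

*(c) Construction of the section.* By (b) and transitivity, $s(g0)=c(g,0)$ defines a function satisfying $s(gx)=c(g,x)s(x)$. It remains to prove that $s$ is continuous. Put
$$\omega(x)=\limsup_{y\to x}\rho(s(y),s(x))\in[0,\infty].$$
Continuity of $c(g,-)$ gives $\omega(gx)=\omega(x)$, so $\omega$ is constant.

Suppose $\omega>\delta>0$. Choose $x_k,y_k\in V_k$ with $\rho(s(x_k),s(y_k))>\delta$, and apply (5) with $f_kx_k=y_k$. Then $c(f,x_k)=s(fx_k)/s(x_k)$ has distance more than $\delta$ from $1$ for even $k$, and equals $1$ for odd $k$. This contradicts continuity at $z$. Hence $\omega=0$. ∎

A *flat structure* on a line bundle is an atlas of trivializations with locally constant transition functions. On a space of finite homotopy type, it forces $c_1$ to vanish with complex coefficients, so $c_1$ is torsion.

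**Proposition 8.** *Let $T$ be a compact manifold or a finite polyhedron, and let $G_0\le G$ consist of the homeomorphisms homotopic to the identity. Every $G_0$-linearized line bundle $L$ has torsion Chern class. On a closed manifold, every $G$-linearized line bundle has a $G$-invariant flat structure.*

*Proof.* Isolated points may be ignored. For an open set $V\cong\mathbb R^n$, let $H_V$ be the group of homeomorphisms compactly supported in $V$. By the Alexander trick, $H_V\le G_0$. Lemma 7 gives an $H_V$-invariant section $s_V$ of $L|_V$.

*Manifolds.* If $W\subset V$ are two such open sets, then $s_V|_W$ is a scalar multiple of $s_W$, by uniqueness. So the $s_V$ define a flat structure over the interior of $T$. The inclusion of the interior is a homotopy equivalence, so $c_1(L)$ is torsion.

If $L$ is $G$-linearized, then $g\cdot s_V$ is invariant under $gH_Vg^{-1}=H_{gV}$. It is therefore a multiple of $s_{gV}$, and the flat structure is $G$-invariant.

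*Polyhedra.* Fix a triangulation, and let $\Gamma$ be the group of homeomorphisms preserving every simplex. Straight-line homotopies show that $\Gamma\le G_0$. The group $\Gamma$ fixes the vertices. It is transitive on the interior of each simplex $\tau$, because a homeomorphism of $\tau$ fixing $\partial\tau$ extends over the star by joining with the identity of the link, and then by the identity elsewhere.

Let $\sigma$ be a maximal simplex. Its interior $V$ is open in $T$. Write $s_\sigma=s_V$. Since $\Gamma$ normalizes $H_V$, there are scalars $\chi_\sigma(g)$ with
$$g\cdot s_\sigma=\chi_\sigma(g)s_\sigma\qquad(g\in\Gamma).\tag{6}$$

We claim that $s_\sigma$ extends to a continuous nowhere zero section over $\sigma$. Trivialize $L|_\sigma$, and view $s_\sigma$ as a function $s\colon V\to\mathbb C^\times$. By (6), for every $g\in\Gamma$ the ratio $s(gx)/s(x)$ extends continuously to $\sigma$.

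Suppose $s$ has no limit in $\mathbb C^\times$ at some $z\in\partial\sigma$. By completeness of $\rho$, there are $\delta>0$ and $x_k,y_k\to z$ in $V$ with $\rho(s(x_k),s(y_k))>\delta$. After passing to a subsequence, the segments $[x_k,y_k]$ have convex open neighbourhoods $V_k$ that converge to $z$ and have disjoint closures in $V$.

Formula (5), with $f_kx_k=y_k$, now defines an element $f\in\Gamma$. The ratios $s(fx_k)/s(x_k)$ equal $1$ for odd $k$ and stay away from $1$ for even $k$. This is a contradiction. So $s$ has a limit at every boundary point, which proves the claim. Equation (6) holds on $\sigma$ by continuity.

Suppose two maximal simplices $\sigma,\sigma'$ meet in a face $\tau$. By (6), each $g\in\Gamma$ multiplies the function $s_\sigma/s_{\sigma'}$ on $\tau$ by a constant. Evaluation at a vertex shows that this constant is $1$. Transitivity and continuity then show that $s_\sigma/s_{\sigma'}$ is constant on $\tau$.

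For each vertex $v$, rescale the sections $s_\sigma$ with $\sigma\ni v$ so that they agree at $v$. They glue to a nowhere zero section $s_v$ on the star of $v$. On intersections of open stars, the ratios $s_v/s_w$ are continuous and take finitely many values, so they are locally constant. Thus $L$ is flat. ∎

**Proof of Theorem 3(1).** If $b_2(T)=0$, then $\mathrm{Pic}$ and $\mathrm{Br}$ are finite, and $k_2$ has finite order by Lemma 6(2).

Otherwise choose $L$ with $c_1(L)$ of infinite order. Its class is fixed by $G_0$. If $mk_2=0$ with $m\ge1$, then $L^{\otimes m}$ has a $G_0$-linearization by Lemma 6(1). This contradicts Proposition 8. ∎

**Proof of Theorem 3(2).** Here $\mathrm{Br}=0$, so $k_1=0$. The orientable case follows from Part 1. If $T$ is nonorientable, then $\mathrm{Pic}=\mathbb Z/2$, so $2k_2=0$ by Lemma 6(2).

*Suppose $\chi(T)$ is odd.* Homeomorphisms lift canonically to the orientation double cover $p$. So
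$$0\to\mathbb Z/2\to p_*(\mathbb Z/2)\to\mathbb Z/2\to0$$
is an exact sequence of equivariant sheaves. Its connecting map sends $1$ to $w_1$. Using $\mathbb Z/2=\{\pm1\}\subset\mathcal O^\times$, we obtain an equivariant derived morphism
$$\mathbb Z/2\to I(\mathbb Z/2)\to I(\mathbb Z/2)[1]\to I[1].$$
It sends $1$ to the integral Bockstein of $w_1$ in $\mathrm{Pic}$. The mod 2 reduction of this class is $w_1^2$, and $\langle w_1^2,[T]\rangle\equiv\chi(T)\pmod2$. So the class generates $\mathrm{Pic}$, and Lemma 6(3) gives $k_2=0$.

*Suppose $\chi(T)$ is even.* Then $T$ is the connected sum of a Klein bottle and an orientable surface. The torsion of $H_1(T)$ is generated by the fibre $\gamma$ of the Klein bottle, viewed as a circle bundle over a circle. This curve is two-sided, and a section $\alpha$ crosses it once. The Dehn twist about $\gamma$ sends $[\alpha]$ to $[\alpha]\pm[\gamma]$.

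If $k_2=0$, then Lemma 6(1) and Proposition 8 give the nontrivial line bundle a $G$-invariant flat structure. Its holonomy $H_1(T)\to\mathbb C^\times$ is invariant under the Dehn twist, so it kills $[\gamma]$. It therefore factors through a free abelian group and lifts through $\exp\colon\mathbb C\to\mathbb C^\times$. This makes the bundle trivial, a contradiction. So $k_2$ has order 2. ∎

## 6. Proof of Theorem 4

We use the idea of de Groot and Wille [GW] of removing symmetries by attaching rigid continua. A dendrite is a locally connected metric continuum containing no simple closed curve. It strongly deformation retracts to each of its points. By [GW], there is a nondegenerate dendrite $D$ whose only self-homeomorphism is the identity. (One takes the branch points to be dense and of pairwise different orders.)

**Lemma 9.** *Let a finite group $\Gamma$ act freely on a closed simply connected manifold $M$ of dimension at least 2. There is a compact metric $\Gamma$-space $T\supset M$ with $\operatorname{Homeo}(T)=\Gamma$, together with an equivariant retraction $r\colon T\to M$ that is a homotopy equivalence. As a $\Gamma$-module,*
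$$C(T)^\times\cong\mathbb Q/\mathbb Z\oplus(\mathbb Q\Gamma)^{(\mathfrak c)},$$
*where the last summand is free of rank the continuum.*

*Proof.* Choose distinct points $d_k\in D$ for $k\ge1$. Choose points $y_k\in M$ in distinct orbits whose union is dense. At each point of $\Gamma y_k$, attach a copy of $D$ along $d_k$, scaled to have diameter $1/k$. Measure distances through the attaching points.

The result $T$ is a compact metric $\Gamma$-space. Collapsing the dendrites defines $r$. Their diameters tend to zero, so contracting them simultaneously is a deformation retraction.

Let $h$ be a homeomorphism of $T$. It preserves $M$, because $M$ is the union of the simple closed curves in $T$. The closure of each component of $T\setminus M$ meets $M$ in a single point, so $h$ commutes with $r$.

The pointed spaces $(D,d_k)$ are pairwise nonhomeomorphic, so $h$ preserves each orbit $\Gamma y_k$. By density, $h|_M$ covers the identity of $M/\Gamma$. Hence $h|_M$ is a deck transformation $\gamma\in\Gamma$. Rigidity of $D$ now gives $h=\gamma$ on all of $T$.

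Since $T$ is connected and $H^1(T;\mathbb Z)=0$, the exponential gives $C(T)^\times\cong C(T)/\mathbb Z$. The semisimple $\mathbb Q\Gamma$-module $C(T)$ has cardinality $\mathfrak c$. Restriction to an orbit maps it onto $\mathbb C\Gamma$, so every simple module occurs in it with multiplicity $\mathfrak c$. The same holds for an invariant complement of $\mathbb Q\cdot1$. This gives the stated decomposition. ∎

**Proof of Theorem 4(1).** Apply Lemma 9 to the manifolds $M_d$ of §4, with $\Gamma=\mathbb Z/n$, to obtain spaces $T_d$. The group $\Gamma$ acts trivially on $\mathrm{Pic}=\operatorname{Hom}(N_d,\mathbb Z)$ and on $\mathrm{Br}=((N_d)_{\rm tor})^\vee$. So for every $d$,
$$\pi_1=\mathbb Z/n\times\Gamma,\qquad\pi_2=\mathbb Z,\qquad\pi_3=\mathbb Q/\mathbb Z\oplus(\mathbb Q\Gamma)^{(\mathfrak c)},$$
with actions independent of $d$. By Theorem 2(2) and (4), $k_1$ has order $d$. ∎

**Proof of Theorem 4(2).** Let $\Gamma=\{\pm1\}^2$ act on $S^5\times S^5$ by the two antipodal maps. Extend this to $M=S^2\times S^5\times S^5$ in two ways: let $(a,b)$ act on $S^2$ either trivially or by the rotation $\operatorname{diag}(a,b,ab)$. Both actions are free. Let $T$ and $T'$ be the corresponding spaces from Lemma 9.

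In both cases $\mathrm{Br}=0$, $\pi_1=\Gamma$, $\pi_2=\mathbb Z$ with trivial action, and $k_1=0$. So the 2-types agree. The modules $\pi_3$ agree by Lemma 9.

For $T$, the generator of $\mathrm{Pic}$ is pulled back along the invariant map $T\to S^2$, so it has a linearization. By (E) and Lemma 6(3), $X_T$ is split.

Suppose $X_{T'}$ were split. By Lemma 6(1), the generator of $\mathrm{Pic}$ would have a linearization. Its restriction to $M$ would descend to a line bundle of fibre degree one on the sphere bundle
$$M/\Gamma=S(\xi)\to\mathbb{RP}^5\times\mathbb{RP}^5,\qquad \xi=\ell_1\oplus\ell_2\oplus(\ell_1\otimes\ell_2),$$
where $\ell_1,\ell_2$ are the tautological real line bundles. The Gysin sequence would then force the Euler class of $\xi$ to vanish. But its mod 2 reduction is $xy(x+y)\ne0$, where $x=w_1(\ell_1)$ and $y=w_1(\ell_2)$. So $X_{T'}$ is not split. ∎
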